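\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathsf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fz}{\mathfrak z}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\xp}{x_{\parallel}}
\newcommand{\xo}{x_{\perp}}
\newcommand{\eqdefa}{\overset{\rm def}{=}}

\title[Restriction theorems beyond step two]{Restriction theorems for sublaplacians beyond step two,\\ with the sharp exponent on the Cartan group}
\author{Claude}
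\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Stein--Tomas problem on Carnot groups of step at least three: for which $p$ does the spectral measure of the sublaplacian map $L^p$ to $L^{p'}$? On the Cartan group we prove that this happens if and only if $p\le 24/17$. On the Engel group we prove the estimate for $p\le 6/5$ and disprove it for $p>14/11$. Both results use a lower bound, uniform in the index, for the derivatives of the eigenvalues of the quartic oscillator. On an arbitrary Carnot group, we give a necessary and sufficient condition on the center for the estimate to hold with some $p>1$.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

\subsection{The Engel and Cartan groups}
Let $G$ be a Carnot group with Lie algebra $\fg=\fg_1\oplus\dots\oplus\fg_s$, dilations $\delta_t$ and homogeneous dimension $Q$. We write $\Delta_G$ for the sum of the squares of an orthonormal basis of $\fg_1$.

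There are two Carnot groups of step three with two generators. The \emph{Cartan group} is the free one. Its Lie algebra has a basis $X_1,\dots,X_5$ with
\[
[X_1,X_2]=X_3,\qquad [X_1,X_3]=X_4,\qquad [X_2,X_3]=X_5,
\]
and $Q=10$. The \emph{Engel group} is its quotient by $\exp(\R X_5)$, and has $Q=7$. On both groups the Fourier transform turns $-\Delta_G$ into rescaled copies of
\[
\mathsf P_\mu\eqdefa-\frac{d^2}{d\theta^2}+\Big(\frac{\theta^2}2-\mu\Big)^2,\qquad \mu\in\R,
\]
whose eigenvalues are denoted by $\E_0(\mu)<\E_1(\mu)<\cdots$. Bahouri, Barilari, Gallagher and L\'eautaud \cite{BBGL} proved that
\begin{equation}\label{sum}
\sum_{m\in\N}\int_\R\E_m(\mu)^{-\gamma}\,d\mu<\infty\quad\Longleftrightarrow\quad\gamma>2 .
\end{equation}
They deduced that the unit sphere in the frequency set of the Engel group carries a finite measure, which describes the spectral decomposition of $-\Delta_G$. We ask whether the Fourier transform of an $L^p$ function can be restricted to this sphere.

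\subsection{Restriction to the dual sphere}
On every Carnot group there is a smooth positive definite function $k$ such that
\begin{equation}\label{defk}
F\big(\sqrt{-\Delta_G}\big)u=\int_0^\infty F(t)\,u\star(k\circ\delta_t)\,t^{Q-1}dt
\end{equation}
for $u\in\mathcal S(G)$ and bounded, rapidly decreasing $F$ (see Paragraph~\ref{s:kernel}). Thus $u\mapsto u\star k$ is the spectral measure of $\sqrt{-\Delta_G}$ at frequency one. For $1\le p\le2$, the \emph{restriction estimate} is
\begin{equation}\tag{$R_p$}
\|u\star k\|_{L^{p'}(G)}\le C\|u\|_{L^p(G)},\qquad u\in\mathcal S(G).
\end{equation}
By positivity it is equivalent to $(u\star k\,|\,u)\le C\|u\|_{L^p}^2$, whose left-hand side is the squared $L^2$ norm of the Fourier transform of $u$ on the dual unit sphere. The admissible exponents form an interval containing $p=1$. The two classical examples behave very differently.
\begin{enumerate}
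\item On $\R^d$, the estimate holds exactly for $p\le2(d+1)/(d+3)$. This is the Stein--Tomas theorem \cite{To,St}.
\item On the Heisenberg group, M\"uller \cite{Mu} showed that it holds only for $p=1$, and proved a substitute in mixed norms.
\end{enumerate}
M\"uller's work has been extended in step two, see \cite{LW,CC1,CC2,Ni,BBG} and the survey \cite{BF}. These papers use the explicit spectrum of the harmonic oscillator. On the Engel group, obstructions to dispersion were found in \cite{Be}, and the sharp Mihlin--H\"ormander theorem was obtained in \cite{HY}. We know of no earlier estimate $(R_p)$ with $p>1$ on the Engel or Cartan group.

Our main result solves the problem on the Cartan group, endpoint included.

\begin{theorem}\label{t:cartan}
On the Cartan group, $(R_p)$ holds if and only if $1\le p\le \frac{24}{17}$.
\end{theorem}

The center of the Engel group is a line, as for the Heisenberg group. Nevertheless there is a nontrivial restriction theorem.

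\begin{theorem}\label{t:engel}
On the Engel group, $(R_p)$ holds for $1\le p\le\frac65$ and fails for $p>\frac{14}{11}$.
\end{theorem}

\begin{remark}[On the exponents]
Both necessary conditions come from a minimum of $\E_m$, where waves travel along the center. Frequencies within $\tau$ of the minimum stay coherent up to distance $\tau^{-2}$ in that direction. On the Cartan group, a cubic term in the group law limits the horizontal extent of such a wave to $\tau^{-2/3}$, and this produces $24/17$.

We do not settle the range $6/5<p\le14/11$ on the Engel group. It involves the inflection points of the curves $\mu\mapsto(\E_m^{-3/2},\mu\E_m^{-1/2})$, whose order we cannot control. On the Cartan group, the rotation of the center supplies enough curvature to make these points harmless.
\end{remark}

The spectral input of both theorems is a lower bound for $|\E_m'(\mu)|$, uniform in $m$ and $\mu$ (Proposition~\ref{p:spec}). It contains the uniqueness of the critical point of $\E_m$. That statement was conjectured by Helffer and L\'eautaud \cite{HL}, who proved it for $m=0$, for large $m$, and with numerical assistance for $m=1$. We give a direct proof of the quantitative form that we need.

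\subsection{Carnot groups of arbitrary step}
In general, the existence of a restriction theorem is decided on the center $Z$ of $G$.

\begin{theorem}\label{t:general}
Let $G$ be any Carnot group. Then $(R_p)$ holds for some $p>1$ if and only if the restriction of $k$ to $Z$ belongs to $L^q(Z)$ for some $q<\infty$.
\end{theorem}

\begin{corollary}\label{c:general}
Assume that the center of $\fg$ is $\fg_s$. Assume also that some compact connected group of automorphisms, acting isometrically on $\fg_1$, fixes no nonzero vector of $\fg_s$. Then $(R_p)$ holds for some $p>1$. In particular this is the case on all free Carnot groups of step three, and on all free Carnot groups of odd step and even rank.
\end{corollary}

\subsection{Layout}
Section~\ref{s:spec} concerns only the operator $\mathsf P_\mu$. In Section~\ref{s:basic} we express $(u\star k\,|\,u)$ through the representations of the two groups and decompose the eigenfunctions into wave packets. The positive parts of Theorems~\ref{t:cartan} and~\ref{t:engel} are proved in Sections~\ref{s:cartan} and~\ref{s:engel}, and the negative parts in Section~\ref{s:knapp}. Section~\ref{s:general}, which uses only Paragraph~\ref{s:kernel}, treats general groups.

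Constants implied by $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $G$ and $p$, but never on $m$, $\mu$ or a dyadic parameter. We write $\mu_+=\max(\mu,0)$ and, throughout,
\[
\sigma\eqdefa\frac2p-1 .
\]

\section{Variations of the eigenvalues of the operator $\mathsf P_\mu$}\label{s:spec}

In this section $\E=\E_m(\mu)$, and $\varphi$ is an associated real normalized eigenfunction. We set
\[
W\eqdefa\frac{\theta^2}2-\mu,\qquad A\eqdefa\E^{1/2}+\mu_+,\qquad \av f\eqdefa\int_\R f\varphi^2\,d\theta .
\]
We use the following standard facts (see \cite{BBGL,HL}). The eigenvalue is simple. The function $\varphi$ has the parity of $m$ and exactly $m$ zeros. Both depend smoothly on $\mu$, the functions $\varphi$ and $\partial_\mu\varphi$ are in $\mathcal S(\R)$, and $\E'=-2\av W$. Finally $\E\ge\mu^2$ if $\mu\le0$.

\begin{proposition}\label{p:spec}
For all $m\in\N$ and $\mu\in\R$,
\begin{equation}\label{size}
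(m+1)A^{1/2}\lesssim\E,\qquad \|\varphi''\|_{L^2}+\|W^2\varphi\|_{L^2}\lesssim\E .
\end{equation}
The function $\E_m$ has exactly one critical point $\mu_m$. With $\Lambda_m\eqdefa\E_m(\mu_m)=\min\E_m$, one has
\begin{equation}\label{deriv}
|\E'|\gtrsim\frac{\E}{A}\Big(1-\frac{\Lambda_m}{\E}\Big)^{1/2}.
\end{equation}
Moreover $|\mu|\lesssim\Lambda_m^{1/2}$ whenever $\E\le2\Lambda_m$.
\end{proposition}

\subsection{Size of the eigenvalues and double well regime}
Solving the inequality $|W|\le t$ gives
\begin{equation}\label{sublevel}
\big|\{|W|\le t\}\big|\lesssim t\,(t+\mu_+)^{-1/2},\qquad t>0 .
\end{equation}
Since $\|\varphi'\|_{L^2}^2+\av{W^2}=\E$, we have $\|\varphi\|_{L^\infty}^2\le2\E^{1/2}$, and half of the mass of $\varphi$ lies in $\{W^2\le2\E\}$. Hence $1\lesssim\E A^{-1/2}$.

By Sturm comparison, the zeros of $\varphi$ are at least $\pi\E^{-1/2}$ apart, and each component of $\{W^2>\E\}$ contains at most one of them. So \eqref{sublevel} gives $m\lesssim1+\E A^{-1/2}$. This proves the first bound in \eqref{size}. In particular $\E\gtrsim(m+1)^{4/3}$, $\mu_+\lesssim\E^2$, and $\E_m$ tends to infinity at $\pm\infty$.

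Expanding $\|\mathsf P_\mu\varphi\|_{L^2}^2$ gives
\[
\|\varphi''\|_{L^2}^2+\|W^2\varphi\|_{L^2}^2+2\|W\varphi'\|_{L^2}^2=\E^2+\av{(W^2)''}=\E^2+6\av W+4\mu\lesssim\E^2,
\]
which is the second bound in \eqref{size}.

The function $\varphi^2$ satisfies $(\varphi^2)'''=4(W^2-\E)(\varphi^2)'+4\theta W\varphi^2$. For every polynomial $f$ it follows that
\[
\av{f'''}=4\av{f'(W^2-\E)}+4\av{\theta fW}.
\]
Taking $f=\theta$, then $f=\theta W$, and using $\theta^2=2(W+\mu)$, we obtain
\begin{align}
\mu\E'&=3\av{W^2}-\E,\label{virial}\\
16\mu\av{W^2}-8\mu\E&=3-20\av{W^3}+12\E\av W=O(\E^{3/2}).\notag
\end{align}
The first identity is also in \cite{HL}. Together they give $\mu\E'=\E/2+O(\E^{3/2}/\mu)$ for $\mu>0$. So there is an absolute constant $C_0\ge1$ such that
\begin{equation}\label{far}
\mu\ge C_0\E^{1/2}\quad\Longrightarrow\quad\mu\E'\ge\E/4 .
\end{equation}

\subsection{Convexity in the nearly critical regime}
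\begin{lemma}\label{l:convex}
There are absolute constants $\eps,c_0>0$ such that $\E''\ge c_0$ whenever $\mu\le C_0\E^{1/2}$ and $|\E'|\le\eps\E^{1/2}$.
\end{lemma}

\begin{proof}
In this proof we multiply $\varphi$ by $\sqrt2$ and integrate over $(0,\infty)$, which does not change $\av f$ for even $f$. Put $M=\E^{1/2}$ and $V=W-\av W$, so that $|\av W|\le\eps M$. Define
\begin{gather*}
S(\theta)=\int_\theta^\infty V\varphi^2\,dt,\qquad R(\theta)=\int_\theta^\infty S\,dt,\qquad
\cE_0=2\int_\theta^\infty tV\varphi^2\,dt=2\theta S+2R,\\
\cE=\varphi'^2+(\E-W^2)\varphi^2=2\int_\theta^\infty tW\varphi^2\,dt .
\end{gather*}
The last identity at $\theta=0$ is the integration by parts formula used in \cite{HL}. We shall need it for all $\theta$.

\emph{Step 1: the energy $\cE$ is positive.} If $\eps$ is small, \eqref{virial} gives $\av{V^2}\ge M^2/4$. Moreover $\av V=0$, and $\av{V^4}\lesssim M^4$ by \eqref{size}. H\"older's inequality then shows that the positive and negative parts of $V$ both have mean $\gtrsim M$. Hence, for an absolute $c>0$, each of the sets $\{V\ge cM\}$ and $\{V\le-cM\}$ has mass at least $c$ for $\varphi^2d\theta$.

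Let $\theta_0<\theta_1$ be the positive numbers with $V(\theta_0)=0$ and $V(\theta_1)=cM$. Since $V=(\theta^2-\theta_0^2)/2$ and $\mu\le C_0M$, we have $\theta_0\approx\theta_1-\theta_0\approx M^{1/2}$ and $\av{\theta^2}=\theta_0^2$. The function $S$ increases on $[0,\theta_0]$ from $S(0)=0$, and then decreases to $0$. It is $O(M)$ everywhere and at least $c^2M$ on $[\theta_0,\theta_1]$. Also $\cE_0\le2\av{|\theta V|}\lesssim M^{3/2}$. Therefore
\begin{equation}\label{RE}
R\approx M^{3/2}\ \text{ on }[0,\theta_0],\qquad\cE_0\approx M^{3/2}\ \text{ on }[0,\theta_1].
\end{equation}
The difference $\cE-\cE_0=2\av W\int_\theta^\infty t\varphi^2dt$ is $O(\eps M^{3/2})$ everywhere. On $[\theta_1,\infty)$, where $V\ge cM$, it is at most $(\eps/c)\cE_0$ in modulus. Thus $\cE=(1+O(\eps))\cE_0>0$ on $[0,\infty)$. Setting $q=S/\cE$ and $q_0=S/\cE_0$, we get
\begin{equation}\label{qq}
q=(1+O(\eps))q_0,\qquad0\le2\theta q_0\le1,\qquad q_0\lesssim M^{-1/2}.
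\end{equation}

\emph{Step 2: a formula for $\E''$.} We claim that
\begin{equation}\label{second}
\E''=2\int(1-2\theta q)^2\varphi^2+8\int Wq^2\varphi^2+8\int\cE q'^2 .
\end{equation}
Let $v=\partial_\mu\varphi$. Then $(\mathsf P_\mu-\E)v=2V\varphi$ and $\int\varphi v=0$. Consequently
\[
\E''=2-4\int V\varphi v,\qquad\varphi v'-\varphi'v=2S .
\]
Put $D=\varphi'v'+(\E-W^2)\varphi v$ and $\varrho=D/\cE$. Direct computation gives $\cE v=D\varphi-2S\varphi'$ and $D'=-2V\varphi\varphi'-2\theta W\varphi v$. Since $\cE'=-2\theta W\varphi^2$, this yields
\[
v=\varrho\varphi-2q\varphi',\qquad\cE\varrho'=-2(V-2\theta Wq)\varphi\varphi',\qquad\cE q'=-(V-2\theta Wq)\varphi^2 .
\]
We integrate by parts twice. There are no boundary terms, because $q(0)=0$, $q$ is bounded and $S\varrho=qD$. We find
\[
\int V\varphi v=\int S\varrho'-2\int Vq\varphi\varphi'=-2\int(Vq-\theta Wq^2)(\varphi^2)'=2\int(Vq-\theta Wq^2)'\varphi^2 .
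\]
The last integrand equals $\big(\theta q-(W+\theta^2)q^2\big)\varphi^2-\cE q'^2$, and \eqref{second} follows.

\emph{Step 3: signs.} We discard the last term in \eqref{second}. By \eqref{qq} and $\av{|W|}\le M$,
\[
\E''\ge2\int\Big(\frac{2R}{\cE_0}\Big)^2\varphi^2+8\int Vq_0^2\varphi^2-O(\eps).
\]
The first integral is bounded below by a positive absolute constant, by \eqref{RE} and because $[0,\theta_0]$ has mass at least $c$.

For $0<y<S(\theta_0)$, let $\theta_-(y)<\theta_0<\theta_+(y)$ be the two solutions of $S=y$. The integral of $V\varphi^2$ between them vanishes, so
\[
\cE_0(\theta_-)-\cE_0(\theta_+)=2\int_{\theta_-}^{\theta_+}(t-\theta_0)V\varphi^2\,dt\ge0 .
\]
Changing variables on each side of $\theta_0$, we conclude that
\[
\int Vq_0^2\varphi^2=\int_0^{S(\theta_0)}y^2\big(\cE_0(\theta_+)^{-2}-\cE_0(\theta_-)^{-2}\big)\,dy\ge0 .
\]
It remains to take $\eps$ small.
\end{proof}

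\subsection{End of the proof of Proposition~\ref{p:spec}}
By \eqref{far} and Lemma~\ref{l:convex}, every critical point of $\E_m$ is a strict local minimum. So there is exactly one.

Identity \eqref{virial} gives $\mu\E'<2\E$, which means that $\mu\E^{-1/2}$ is increasing. Hence $\{\mu\le C_0\E^{1/2}\}$ is an interval with some right endpoint $\mu^*\in(0,\infty]$, and it contains $\mu_m$. For $\mu>\mu^*$, the bound \eqref{deriv} follows from \eqref{far}.

For $\mu\le\mu^*$, consider $f=\E'^2-c(\E-\Lambda_m)$ with $c=\min(c_0,\eps^2)$. Wherever $f<0$, Lemma~\ref{l:convex} applies, so $f'=\E'(2\E''-c)$ has the sign of $\mu-\mu_m$. Since $f(\mu_m)=0$, it follows that $f\ge0$. This is \eqref{deriv}, because $A\approx\E^{1/2}$ in this region.

Finally assume $\E\le2\Lambda_m$. If $\mu\le\mu^*$, then $|\mu|\le C_0\E^{1/2}$. Otherwise \eqref{far} gives $\E\ge\E_m(\mu^*)(\mu/\mu^*)^{1/4}$, so $\mu\le16\mu^*\le16C_0(2\Lambda_m)^{1/2}$. \qed

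\section{Basic facts on the spectral measure}\label{s:basic}

\subsection{The kernel $k$}\label{s:kernel}
Let $G$ be any Carnot group, and let $\chi\in C_c^\infty(\R)$ equal $1$ on $[0,4]$. By Hulanicki's theorem \cite{Hu}, the convolution kernel $h$ of $\chi(-\Delta_G)$ is a Schwartz function. The kernel $\Pi$ of $\mathbf 1_{[0,1]}(\sqrt{-\Delta_G})$ belongs to $L^2$ and satisfies $\Pi=\Pi\star h$, so it is smooth. By homogeneity, the kernel of $\mathbf 1_{[0,t]}(\sqrt{-\Delta_G})$ is $t^Q\Pi\circ\delta_t$.

We define $k$ as its derivative at $t=1$, which gives \eqref{defk}. The difference quotients are positive definite and converge locally uniformly. Hence $k$ is smooth, positive definite and bounded, and $k=k\star h=h\star k$.

\subsection{Representations}
From now until the end of Section~\ref{s:knapp}, $G$ is the Cartan or the Engel group. Let $\Omega$ be the unit circle in the first case, and $\{(\pm1,0)\}$ with counting measure in the second. For $\omega=(\cos\alpha,\sin\alpha)\in\Omega$, $r>0$ and $a\in\R$, we define a representation $\cR=\cR^{r,a,\omega}$ on $L^2(\R)$ by
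\begin{gather*}
\cos\alpha\,X_1+\sin\alpha\,X_2\mapsto\partial_\theta,\qquad-\sin\alpha\,X_1+\cos\alpha\,X_2\mapsto i(r\theta^2/2-a),\\
X_3\mapsto ir\theta,\qquad(X_4,X_5)\mapsto ir\omega .
\end{gather*}
For $x\in\R^2$ put $x^*=(x_2,-x_1)$, $\xp=\omega\cdot x$ and $\xo=\omega\cdot x^*$. Then $\partial_\alpha\xp=\xo$ and $\partial_\alpha\xo=-\xp$. In the coordinates $g=\exp(x_1X_1+x_2X_2+zX_3+w_1X_4+w_2X_5)$,
\begin{equation}\label{rep}
\cR_g\phi\Big(\theta-\frac\xp2\Big)=e^{i\Phi}\phi\Big(\theta+\frac\xp2\Big),\qquad
\Phi=r\omega\cdot w+rz\theta+\xo\Big(\frac{r\theta^2}2-a\Big)+\frac{r\xo\xp^2}{24}.
\end{equation}
Thus the integral kernel of $\cR(u)\eqdefa\int u(g)\cR_g\,dg$ at the point $(\theta-\xp/2,\theta+\xp/2)$ is $\int u\,e^{i\Phi}d\xo\,dz\,dw$. Applying the Euclidean Plancherel formula in $\xo$, $z$ and $w$ successively, we get
\begin{equation}\label{planch}
\|u\|_{L^2}^2=c\int\|\cR^{r,a,\omega}(u)\|_{HS}^2\;r^{(Q-4)/3}\,dr\,da\,d\omega .
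\end{equation}

The operator $-\Delta_G$ is represented by $-\partial_\theta^2+(r\theta^2/2-a)^2$. Its eigenvalues are $r^{2/3}\E_m(ar^{-1/3})$, and we denote normalized eigenfunctions by $\psi_m^{r,a}$. The representation $\cR^{r,a,\omega}\circ\delta_t$ is equivalent to $\cR^{t^3r,ta,\omega}$.

Compute $(F(\sqrt{-\Delta_G})u\,|\,u)$ by \eqref{planch} in the variables $\mu=ar^{-1/3}$ and $t=r^{1/3}\E_m(\mu)^{1/2}$, and compare with \eqref{defk}. Both densities are continuous in $t$, thanks to \eqref{sum}. For $u\in L^1(G)$ we obtain
\begin{equation}\label{sphere}
(u\star k\,|\,u)=3c\sum_{m\in\N}\int_\R\int_\Omega\big\|\cR^{r,a,\omega}(u)\psi_m^{r,a}\big\|_{L^2}^2\,\frac{d\omega\,d\mu}{\E_m(\mu)^{Q/2}},
\end{equation}
where $r=\E_m(\mu)^{-3/2}$ and $a=\mu\E_m(\mu)^{-1/2}$. On the Engel group, this is the integral over the dual unit sphere introduced in \cite{BBGL}.

\subsection{Dyadic pieces and wave packets}
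For $m,n\in\N$, the set $\{2^n\Lambda_m\le\E_m<2^{n+1}\Lambda_m\}$ meets each side of $\mu_m$ in an interval. We call such an interval $I$ a \emph{piece}, and a \emph{critical piece} if $n=0$. We set $\Lambda=2^n\Lambda_m$ and parametrize $I$ by
\[
r=\big(\Lambda/\E_m(\mu)\big)^{3/2}\in J\eqdefa(2^{-3/2},1].
\]
Put $a(r)=\mu r^{1/3}$, $\rho(r)=|d\mu/dr|$, $A(r)=\Lambda^{1/2}+a(r)_+$ and $\psi_r=\psi_m^{r,a(r)}$. The eigenvalue of $\psi_r$ is $\Lambda$. Proposition~\ref{p:spec} gives
\begin{gather}
(m+1)A^{1/2}\lesssim\Lambda,\qquad(m+1)^{4/3}\lesssim\Lambda,\label{b0}\\
\rho\lesssim A\qquad\text{if }n\ge1,\label{b1}\\
|a|\lesssim\Lambda^{1/2},\qquad\rho+|a'|\lesssim\Lambda^{1/2}(1-r)^{-1/2}\qquad\text{if }n=0.\label{b2}
\end{gather}
Define
\[
\cQ_I(u)\eqdefa\int_J\int_\Omega\big\|\cR^{r,a(r),\omega}(u)\psi_r\big\|_{L^2}^2\,\rho(r)\,d\omega\,dr .
\]
With $u_\Lambda=\Lambda^{Q/2}u\circ\delta_{\sqrt\Lambda}$, formula \eqref{sphere} and scaling give
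\begin{equation}\label{pieces}
(u\star k\,|\,u)\lesssim\sum_I\Lambda^{-Q/2}\cQ_I(u_\Lambda),\qquad\Lambda^{-Q/2}\|u_\Lambda\|_{L^p}^2=\Lambda^{-Q\sigma/2}\|u\|_{L^p}^2 .
\end{equation}

We now replace the eigenfunctions by explicit functions. Fix a real $\phi\in C_c^\infty((-\frac12,\frac12))$ with $\|\phi\|_{L^2}=1$, and set
\[
\phi^\ell_{b,\eta}(\theta)\eqdefa\ell^{-1/2}\phi\Big(\frac{\theta-b}\ell\Big)e^{i\eta\theta}.
\]
We take $\ell=1$ on critical pieces and $\ell=(1+a(r)_+/\Lambda)^{-1/2}$ on the others. In all cases $\ell\le1$, $\ell^{-2}\lesssim\Lambda$ and $\ell^2a_+\lesssim\Lambda$.

\begin{lemma}\label{l:packets}
Let $W_r(b)=rb^2/2-a(r)$ and $\beta_r(b,\eta)=\big(1+\Lambda^{-2}(W_r(b)^4+\eta^4)\big)^{-1}$. For every bounded operator $T$ on $L^2(\R)$,
\[
\|T\psi_r\|_{L^2}^2\lesssim\int\beta_r(b,\eta)\|T\phi^\ell_{b,\eta}\|_{L^2}^2\,db\,d\eta .
\]
Moreover $\int\beta_r\,db\,d\eta\lesssim\Lambda A^{-1/2}$.
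\end{lemma}

\begin{proof}
Let $c(b,\eta)=(\psi_r|\phi^\ell_{b,\eta})$, so that $2\pi\psi_r=\int c\,\phi^\ell_{b,\eta}\,db\,d\eta$. By the Cauchy--Schwarz inequality, it suffices to show that $\int|c|^2\beta_r^{-1}\lesssim1$. Plancherel's formula in $\eta$ and \eqref{size} give $\int|c|^2=2\pi$ and
\[
\int\eta^4|c|^2\lesssim\|\psi_r''\|_{L^2}^2+\ell^{-2}\|\psi_r'\|_{L^2}^2+\ell^{-4}\lesssim\Lambda^2 .
\]
If $|\theta-b|\le\ell$, then $|W_r(b)-W_r(\theta)|\lesssim\ell|\theta|+1\lesssim|W_r(\theta)|+\Lambda^{1/2}$, since $\theta^2\lesssim|W_r(\theta)|+a_+$. Hence
\[
\int W_r(b)^4|c|^2\lesssim\|W_r^2\psi_r\|_{L^2}^2+\Lambda^2\lesssim\Lambda^2 .
\]
Finally $\int\beta_r\,d\eta\approx\Lambda^{1/2}(1+\Lambda^{-2}W_r(b)^4)^{-3/4}$. We integrate this in $b$ using \eqref{sublevel} with $t=2^j\Lambda^{1/2}$, $j\in\N$.
\end{proof}

\section{The Cartan group: proof of the estimate in Theorem~\ref{t:cartan}}\label{s:cartan}

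We must prove $(R_p)$ for $p=24/17$, that is, for $\sigma=5/12$.

\subsection{Convolution operators}
For a function $K$ on $G$, let $T_Ku(g')=\int u(g)K(g'^{-1}g)\,dg$, and let $[K]_\sigma$ be the norm of $T_K:L^p\to L^{p'}$. If $K(g)$ is a superposition of coefficients $(\cR_g\phi|\phi)$, then $(T_Ku|u)$ is the same superposition of the quantities $\|\cR(u)\phi\|_{L^2}^2$. By the Riesz--Thorin theorem,
\[
[K]_\sigma\le\|K\|_{L^\infty}^\sigma[K]_0^{1-\sigma}.
\]

Suppose that $K\in L^2$ has bounded support in $x$, and write $K=\int\widehat K(x,\xi,\lambda)e^{i(\xi z+\lambda\cdot w)}d\xi\,d\lambda$. Then
\begin{equation}\label{schur}
[K]_0\lesssim\sup_\lambda\int_{\R^2}\sup_\xi|\widehat K(x,\xi,\lambda)|\,dx .
\end{equation}
Indeed, by \eqref{planch}, $[K]_0$ is at most the essential supremum of the operator norms $\|\cR(\overline K)\|$. By \eqref{rep}, the kernel of $\cR(\overline K)$ at $(\theta-\xp/2,\theta+\xp/2)$ is bounded by $(2\pi)^3\int|\widehat K(x,r\theta,r\omega)|\,d\xo$. Schur's test gives \eqref{schur}.

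We shall use van der Corput's lemma \cite[Chapter VIII]{St} in the two forms
\begin{equation}\label{vdc}
\Big|\int_\R e^{i(t\theta^2+t'\theta)}f\,d\theta\Big|\lesssim\frac{\|f'\|_{L^1}}{|t|^{1/2}},\qquad
\Big|\int_0^{2\pi}e^{iy\cdot\omega}f\,d\alpha\Big|\lesssim\frac{\|f\|_{L^\infty}+\|f'\|_{L^1}}{|y|^{1/2}},
\end{equation}
with $f$ compactly supported in the first one. We decompose $K=\sum_NK_N$ over $N=2,4,8,\dots$, where $K_2=K\mathbf 1_{|x|\le2}$ and $K_N=K\mathbf 1_{N/2<|x|\le N}$ for $N\ge4$.

\subsection{An estimate without regularity}
\begin{lemma}\label{l:A}
Let $a(r)\in\R$, $\ell(r)\in(0,1]$ and finite positive measures $\mathfrak m_r$ on $\R^2$ depend measurably on $r\in J$. Put $H(r)=\mathfrak m_r(\R^2)$. If $2/5<\sigma\le1$, then
\[
\int_J\int_\Omega\int\big\|\cR^{r,a(r),\omega}(u)\phi^{\ell(r)}_{b,\eta}\big\|_{L^2}^2\,d\mathfrak m_r(b,\eta)\,d\omega\,dr\lesssim\|H\|_{L^1}^\sigma\|H\|_{L^\infty}^{1-\sigma}\|u\|_{L^p}^2 .
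\]
\end{lemma}

\begin{proof}
The corresponding kernel $K$ is a superposition of the coefficients
\begin{equation}\label{coef}
(\cR_g\phi^\ell_{b,\eta}|\phi^\ell_{b,\eta})=\frac{e^{i\eta\xp}}\ell\int e^{i\Phi}\phi\Big(\frac{\theta-b+\xp/2}\ell\Big)\phi\Big(\frac{\theta-b-\xp/2}\ell\Big)d\theta .
\end{equation}
They have modulus at most $1$, and vanish unless $|\xp|\le\ell$. If $N\ge4$ and $N/2<|x|\le N$, this condition confines $\omega$ to a set of measure $O(\ell/N)$, on which $|\xo|\approx N$. There \eqref{coef} is $O(\ell^{-1}N^{-1/2})$ by \eqref{vdc}. Hence $\|K_N\|_{L^\infty}\lesssim\|H\|_{L^1}N^{-3/2}$ for all $N$.

On the other hand, $|\widehat K(x,\xi,r\omega)|\lesssim H(r)\ell^{-1}\mathbf 1_{|\xp|\le\ell}$. So \eqref{schur} gives $[K_N]_0\lesssim\|H\|_{L^\infty}N$. We interpolate, and sum the series $\sum_NN^{1-5\sigma/2}$.
\end{proof}

\subsection{An estimate near the critical point}
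The next lemma is the source of the exponent. It exploits the cubic term in \eqref{rep}.

\begin{lemma}\label{l:B}
Let $M\ge1$ and $0<\tau\le M^{-1/2}$. Let $J'\subset J$ be an interval of length at most $\tau^2$, and let $a\in C^1(J')$ satisfy $|a|\lesssim M$ and $\int_{J'}|a'|\lesssim\tau M$. Let $b^2\le M$ and $\eta\in\R$. If $2/5<\sigma\le3/7$, then
\[
\int_{J'}\int_\Omega\big\|\cR^{r,a(r),\omega}(u)\phi^1_{b,r\eta}\big\|_{L^2}^2\,d\omega\,dr\lesssim M^{\frac5{12}(1-\frac{3\sigma}2)}\,\tau^{4\sigma-\frac23}\,\|u\|_{L^p}^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: change of variables.} Fix $r_0\in J'$ and put $\gamma(r)=a(r_0)/r_0-a(r)/r$. Then
\[
\sup_{J'}|\gamma|+\int_{J'}|\gamma'|\lesssim\tau M\le M^{1/2}.
\]
Define $y\in\R^2$ by
\[
w=y+\Big(\frac{|x|^2}{12}+\frac{a(r_0)}{r_0}-\frac{b^2}2\Big)x^*-\eta x .
\]
By \eqref{coef}, the kernel to be estimated is $K=\int_{J'}\int_\Omega e^{ir\omega\cdot y}\,\Gamma\,d\omega\,dr$, where
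\begin{gather*}
\Gamma=e^{ir\Psi}\int e^{ir\left(z\theta+\xo\left(\frac{\theta^2-b^2}2+\gamma(r)\right)\right)}\phi\Big(\theta-b+\frac\xp2\Big)\phi\Big(\theta-b-\frac\xp2\Big)d\theta,\\
\Psi=\frac{\xo|x|^2}{12}+\frac{\xo\xp^2}{24}.
\end{gather*}
Two properties of $\Psi$ matter on the support $|\xp|\le1$ of $\Gamma$:
\begin{equation}\label{Psi}
\partial_\alpha\Psi=-\frac{\xp^3}8=O(1),\qquad|\Psi|\approx|x|^3\ \text{ if }|x|\ge2 .
\end{equation}

\emph{Step 2: pointwise bound.} Let $x$ be in the support of $K_N$. As a function of $\alpha$, $\Gamma$ is supported in a set of measure $O(1/N)$, and $|\Gamma|\lesssim N^{-1/2}$ as in Lemma~\ref{l:A}. When we differentiate in $\alpha$, the cutoffs produce a factor $O(N)$. The phase produces the factor
\[
-ir\Big(\frac{\xp^3}8+\xp\Big(\frac{\theta^2-b^2}2+\gamma\Big)\Big),
\]
which is $O(M^{1/2})$ together with its $\theta$-derivative. So $|\partial_\alpha\Gamma|\lesssim N^{-1/2}(N+M^{1/2})$. Combining the trivial bound for the $\alpha$-integral with the second estimate in \eqref{vdc}, we obtain
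\begin{equation}\label{point}
|K_N|\lesssim Y_N\,(N^2+|y|)^{-1/2},\qquad Y_N\eqdefa\tau^2N^{-1/2}\big(1+M^{1/2}/N\big).
\end{equation}

\emph{Step 3: $L^2$ bounds.} As in Lemma~\ref{l:A}, $[K_N]_0\lesssim N$. Let $\chi(y)=\int\widehat\chi(\lambda)e^{i\lambda\cdot y}d\lambda$, with $\chi(0)=1$ and $\widehat\chi$ smooth and supported in $\{|\lambda|\le1/4\}$. For $D\ge N^2$ put $K_N^D=\chi(y/D)K_N$. We claim that
\begin{equation}\label{L2D}
[K_N^D]_0\lesssim\frac{ND}{D_N},\qquad\frac1{D_N}\eqdefa\min\Big(\tau^2,\frac{1+N\tau M}{N^3}\Big).
\end{equation}
For $x$ in the support of $K_N$, the function $\widehat{K_N^D}(x,\xi,\lambda)$ equals, up to a factor of modulus one,
\begin{equation}\label{hat}
D^2\int_\Omega\int_{J'}e^{ir\Psi}\,\widehat\chi\big(D(\lambda-r\omega)\big)B(r)\,dr\,d\omega,
\end{equation}
where
\[
B(r)=\frac1r\,e^{i\xo\left(\frac{\xi^2}{2r}-\frac{rb^2}2+r\gamma(r)\right)}\phi\Big(\frac\xi r-b+\frac\xp2\Big)\phi\Big(\frac\xi r-b-\frac\xp2\Big).
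\]
This vanishes unless $|\lambda|\approx1$ and $|x\cdot\lambda|\le2$, so $x$ ranges over a set of area $O(N)$. Only a set of $\omega$ of measure $O(1/D)$ contributes. The inner integral is trivially $O(\tau^2)$.

For $N\ge4$ we may also integrate by parts in $r$. The function $\xi/r$ is monotone, and it is $O(M^{1/2})$ on the support of $B$. Hence the amplitude $\widehat\chi B$ is bounded, and its total variation on $J'$ is $O(1+N\tau^2M+N\tau M)$. By \eqref{Psi}, the inner integral is $O(N^{-3}(1+N\tau M))$. For $N=2$ this bound is weaker than the trivial one. Thus \eqref{hat} is $O(D/D_N)$, and \eqref{schur} gives \eqref{L2D}.

\emph{Step 4: summation.} We first show that
\begin{equation}\label{KN}
[K_N]_\sigma\lesssim\big(Y_ND_N^{-1/2}\big)^\sigma N^{1-\sigma}.
\end{equation}
If $D_N\le N^2$, this follows from \eqref{point} and $[K_N]_0\lesssim N$. Otherwise let $D$ run through $N^2,2N^2,4N^2,\dots$, let $D^*$ be the first of these values which is at least $D_N$, and write
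\[
K_N=K_N^{N^2}+\sum_{D<D^*}\big(K_N^{2D}-K_N^D\big)+\big(K_N-K_N^{D^*}\big).
\]
We have $|1-\chi(y/D)|\lesssim\min(1,|y|/D)$. So, by \eqref{point} and \eqref{L2D}, the term at scale $D$ (where $D=N^2$ for the first term and $D=D^*$ for the last) has sup norm $O(Y_ND^{-1/2})$ and $L^2$ operator norm $O(ND/D_N)$. Interpolation gives a geometric series with general term proportional to $D^{1-3\sigma/2}$. It is dominated by its last term, which proves \eqref{KN}.

Set $N_0=M^{5/12}\tau^{-2/3}$. Since $\tau\le M^{-1/2}$, we have
\[
N_0\ge M^{3/4},\qquad(\tau M)^{1/2}\le\tau N_0,\qquad N_0^{-1/2}\le\tau N_0 .
\]
The last two inequalities give $D_N^{-1/2}\lesssim\tau\min(1,N_0/N)$. As $2/5<\sigma<2/3$, we deduce
\[
[K]_\sigma\lesssim\tau^{3\sigma}\sum_NN^{1-\frac{3\sigma}2}\Big(1+\frac{M^{1/2}}N\Big)^\sigma\min\Big(1,\frac{N_0}N\Big)^\sigma\lesssim\tau^{3\sigma}\Big(M^{\frac\sigma2}+N_0^{1-\frac{3\sigma}2}\Big).
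\]
For $\sigma\le3/7$ the second term dominates, because $N_0\ge M^{3/4}$. This is the stated bound.
\end{proof}

\subsection{End of the proof}
Let $\sigma=5/12$, so that $Q\sigma/2=25/12$.

\emph{Noncritical pieces.} We apply Lemma~\ref{l:packets} with $T=\cR(u)$, and then Lemma~\ref{l:A} with $d\mathfrak m_r=\rho(r)\beta_r\,db\,d\eta$. By \eqref{b0} and \eqref{b1}, $H\lesssim\Lambda A^{1/2}\lesssim\Lambda^2/(m+1)$. The contribution of these pieces to \eqref{pieces} is therefore at most a constant times
\[
\sum_{m,n}\frac{(2^n\Lambda_m)^{-1/12}}{m+1}\,\|u\|_{L^p}^2\lesssim\sum_m(m+1)^{-10/9}\,\|u\|_{L^p}^2\lesssim\|u\|_{L^p}^2 .
\]

\emph{Critical pieces.} Here $\Lambda=\Lambda_m$. Fix $(b,\eta)$ and put $M=1+\Lambda^{1/2}+b^2$. For $\tau=1,\frac12,\frac14,\dots$, let $J_\tau=\{r\in J:\tau^2/4<1-r\le\tau^2\}$ and
\[
c_\tau(u)^2=\int_{J_\tau}\int_\Omega\big\|\cR^{r,a(r),\omega}(u)\phi^1_{b,r\eta}\big\|_{L^2}^2\,\rho(r)\,d\omega\,dr .
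\]
By \eqref{b2}, $\rho+|a'|\lesssim\Lambda^{1/2}/\tau$ on $J_\tau$. Lemma~\ref{l:A}, with point masses for the measures $\mathfrak m_r$, gives $c_\tau^2\lesssim\Lambda^{1/2}\tau^{-1/6}\|u\|_{L^p}^2$. Hence
\begin{equation}\label{big}
\sum_{\tau>M^{-1/2}}c_\tau(u)^2\lesssim\Lambda^{1/2}M^{1/12}\|u\|_{L^p}^2 .
\end{equation}

For $\tau\le M^{-1/2}$ we use Lemma~\ref{l:B} with $\sigma_\pm=\frac5{12}\pm\frac1{100}$ and the corresponding exponents $p_\pm$. It gives
\[
c_\tau(u)^2\lesssim\Lambda^{1/2}M^{\frac5{12}(1-\frac{3\sigma_\pm}2)}\,\tau^{\pm\frac1{25}}\,\|u\|_{L^{p_\pm}}^2 .
\]
We sum these bounds by real interpolation, in the manner of \cite{KT,BS}. The $c_\tau(u)$ are the norms of a sequence of vectors in a Hilbert space, depending linearly on $u$. Let $\ell^q_t$ be the space of such sequences with weight $\tau^{-t}$. We have just bounded our linear map from $L^{p_\pm}$ to $\ell^\infty_{\pm1/50}$. By \cite[Theorems 5.3.1 and 5.6.1]{BL},
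\[
(L^{p_-},L^{p_+})_{\frac12,2}=L^{p,2}\supset L^p,\qquad\big(\ell^\infty_{-1/50},\ell^\infty_{1/50}\big)_{\frac12,2}=\ell^2_0 .
\]
The interpolated norm is controlled by the geometric mean of the two bounds. Together with \eqref{big}, this yields
\[
\sum_\tau c_\tau(u)^2\lesssim\Lambda^{1/2}M^{5/32}\|u\|_{L^p}^2 .
\]

Since $|a|\lesssim\Lambda^{1/2}$, we have $\beta_r(b,r\eta)\approx(1+\Lambda^{-2}(b^8+\eta^4))^{-1}$, uniformly in $r$. Lemma~\ref{l:packets} now gives
\[
\cQ_I(u)\lesssim\Lambda^{1/2}\int\frac{(\Lambda^{1/2}+b^2)^{5/32}}{1+\Lambda^{-2}(b^8+\eta^4)}\,db\,d\eta\;\|u\|_{L^p}^2\lesssim\Lambda^{85/64}\|u\|_{L^p}^2 .
\]
The critical pieces thus contribute to \eqref{pieces} at most a constant times
\[
\sum_m\Lambda_m^{\frac{85}{64}-\frac{25}{12}}\,\|u\|_{L^p}^2\lesssim\sum_m(m+1)^{-145/144}\,\|u\|_{L^p}^2\lesssim\|u\|_{L^p}^2 .
\]
This proves $(R_{24/17})$. Smaller exponents follow by interpolation with $p=1$. \qed

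\section{The Engel group: proof of the estimate in Theorem~\ref{t:engel}}\label{s:engel}

Let $p=6/5$, so that $Q\sigma/2=7/3$. The automorphism $(X_1,X_2)\mapsto(-X_1,-X_2)$ exchanges the two points of $\Omega$, so it suffices to treat $\omega=(1,0)$. We use the coordinates $g=\exp(x_2X_2+x_3X_3+x_4X_4)\exp(x_1X_1)$ and write $u^r=\int ue^{irx_4}dx_4$. Then
\[
\cR^{r,a,\omega}(u)f(\theta)=\int F(x_1,\theta)f(\theta+x_1)\,dx_1,\qquad
F(x_1,\theta)=\int u^r\,e^{i(r\theta x_3+(r\theta^2/2-a)x_2)}dx_2\,dx_3 .
\]
The restriction theorem for the parabola \cite{Str} states that $\|\widehat v(\theta,\theta^2)\|_{L^2_\theta}\lesssim\|v\|_{L^{6/5}(\R^2)}$. It gives
\[
\|F(x_1,\cdot)\|_{L^2}\lesssim\|u^r(x_1,\cdot)\|_{L^{6/5}(\R^2)},
\]
uniformly in $r\in J$ and $a\in\R$. The map $F\mapsto\int F(x_1,\theta)f(\theta+x_1)dx_1$, with values in $L^2_\theta$, has norm at most $\|f\|_{L^\infty}$ on $L^1_{x_1}L^2_\theta$ and at most $\|f\|_{L^2}$ on $L^2_{x_1}L^2_\theta$. By interpolation,
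\[
\big\|\cR^{r,a,\omega}(u)\phi^\ell_{b,\eta}\big\|_{L^2}^2\lesssim\ell^{-2/3}\|u^r\|_{L^{6/5}(\R^3)}^2 .
\]

On any piece, \eqref{b0}--\eqref{b2} give $\rho\lesssim A(1-r)^{-1/2}$, $A^{1/2}\lesssim\Lambda/(m+1)$ and $\ell^{-2}\lesssim\Lambda(m+1)^{-4/3}$. By Lemma~\ref{l:packets}, the contribution of $\omega=(1,0)$ to $\cQ_I(u)$ is at most a constant times
\[
\frac{\Lambda^{7/3}}{(m+1)^{13/9}}\int_J\|u^r\|_{L^{6/5}}^2\frac{dr}{(1-r)^{1/2}}\lesssim\frac{\Lambda^{7/3}}{(m+1)^{13/9}}\|u\|_{L^{6/5}}^2 .
\]
Here we used H\"older's inequality with $(1-r)^{-1/2}\in L^{3/2}(J)$, then Minkowski's inequality, and finally the Hausdorff--Young inequality in $x_4$.

The term $\cQ_I(u_\Lambda)$ in \eqref{pieces} involves only the $x_4$-frequencies of $u$ of size comparable to $(2^n\Lambda_m)^{-3/2}$. So in this term we may replace $u$ by a smooth Littlewood--Paley projection $u_{m,n}$ in $x_4$. Since $1<p\le2$, the Littlewood--Paley and Minkowski inequalities give $\sum_n\|u_{m,n}\|_{L^p}^2\lesssim\|u\|_{L^p}^2$, uniformly in $m$. Therefore
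\[
(u\star k\,|\,u)\lesssim\sum_m(m+1)^{-13/9}\sum_n\|u_{m,n}\|_{L^{6/5}}^2\lesssim\|u\|_{L^{6/5}}^2 .\qed
\]

\section{Necessary conditions: end of the proof of Theorems~\ref{t:cartan} and~\ref{t:engel}}\label{s:knapp}

We adapt Knapp's example. Near a minimum of $\E_m$ the geometry resembles that of the surface $\xi_4=(\xi_2-\xi_3^2)^2$, which belongs to the non-adapted case of \cite{IM}.

Let $\tau$ be small. In \eqref{sphere} we keep only $m=0$, $|\mu-\mu_0|\le\tau$ and $|\alpha|\le\tau$; on the Engel group the last condition means $\alpha=0$. As $\mu_0$ is a critical point, $r=r_0+O(\tau^2)$ and $a=a_0+O(\tau)$, where $(r_0,a_0)$ corresponds to $\mu_0$. We choose the ground state $\psi=\psi_0^{r,a}$ positive. It is bounded below on $[-2,2]$, uniformly in these parameters.

Put $N=\tau^{-2/3}$ on the Cartan group and $N=\tau^{-1}$ on the Engel group. For a small constant $c$, let $B$ be the set of elements
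\[
g=\exp(x_2X_2+zX_3+w_1X_4+w_2X_5)\exp(x_1X_1)
\]
such that
\[
|x_1|\le1,\quad|x_2|\le cN,\quad|z|\le cN^{1/2},\quad|w_1|\le c\tau^{-2},\quad|w_2|\le c\tau^{-1}.
\]
On the Engel group, $w_2$ is omitted. The Haar measure is the Lebesgue measure in these coordinates. So $|B|\approx\tau^{-4}$ on the Cartan group and $|B|\approx\tau^{-7/2}$ on the Engel group.

Let $g\in B$ and $|\theta|\le N^{-1/2}$. We apply \eqref{rep} to the two factors of $g$.
\begin{itemize}
\item For the first factor, $\xp=x_2\sin\alpha=O(N^{-1/2})$ and $\xo=x_2\cos\alpha$. Hence $r\omega\cdot w=r_0w_1+O(c)$ and $a\xo=a_0x_2+O(c)$, and the other terms of the phase are $O(c)$.
\item For the second factor, $\xo=O(\tau)$, so the phase is $O(\tau)$.
\end{itemize}
Thus, for some $\theta'\in[-2,2]$,
\[
\cR_g\psi(\theta)=e^{i(r_0w_1-a_0x_2+O(c+\tau))}\psi(\theta').
\]
With $u=e^{-i(r_0w_1-a_0x_2)}\mathbf 1_B$, we get $|\cR(u)\psi(\theta)|\gtrsim|B|$ for $|\theta|\le N^{-1/2}$. Formula \eqref{sphere} then gives
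\[
(u\star k\,|\,u)\gtrsim|B|^2N^{-1/2}\tau^2\quad\text{(Cartan)},\qquad(u\star k\,|\,u)\gtrsim|B|^2N^{-1/2}\tau\quad\text{(Engel)}.
\]
Since $\|u\|_{L^p}^2=|B|^{2/p}$, the estimate $(R_p)$ forces $\tau^{7/3-8/p'}\lesssim1$ on the Cartan group and $\tau^{3/2-7/p'}\lesssim1$ on the Engel group. Letting $\tau\to0$, we find $p'\ge24/7$ and $p'\ge14/3$ respectively. These are the conditions $p\le24/17$ and $p\le14/11$. \qed

\section{Carnot groups of arbitrary step: proof of Theorem~\ref{t:general} and Corollary~\ref{c:general}}\label{s:general}

We fix a Euclidean norm on $\fg$. Let $\fz=\fz_1\subset\dots\subset\fz_s=\fg$ be the ascending central series, and $Z_j=\exp\fz_j$. After dividing $k$ by its value at the identity, we can write $k(g)=(\pi(g)v|v)$, with $\pi$ a unitary representation and $v$ a unit vector. Since $k$ is smooth, $\|\pi(\exp X)v-v\|\lesssim|X|$. Therefore
\begin{equation}\label{lip}
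|k(\exp X\,g\,\exp X')-k(g)|\lesssim|X|+|X'|\qquad\text{for all }g\in G .
\end{equation}
Let $\nu$ be the spectral measure of $v$ for the action of $Z$. It is the probability measure on $\fz^*$ such that $k(\exp Y)=\int e^{i\zeta(Y)}d\nu(\zeta)$ for $Y\in\fz$.

\begin{proof}[Proof of Theorem~\ref{t:general}]
Assume $(R_p)$ with $p>1$. Then $k=h\star k$ belongs to $L^{p'}(G)$. From $k=k\star h$ and H\"older's inequality, we obtain
\[
\int_Z|k(z)|^{p'}dz\lesssim\int_G|k(g)|^{p'}\int_Z|h(g^{-1}z)|\,dz\,dg\lesssim\|k\|_{L^{p'}(G)}^{p'} .
\]

Conversely, assume that $k\in L^q(Z)$. The argument below is a quantitative form of the decay of matrix coefficients modulo the center, in the spirit of Howe and Moore \cite{HM}.

\emph{Step 1: cosets of the center.} Choose an integer $n\ge q/2$. The convolution power $\nu^{*n}$ has a density in $L^2$. The spectral projections of $\pi|_Z$ commute with $\pi(g)$. So $Y\mapsto k(g\exp Y)$ is the Fourier transform of a complex measure $\nu_g$ with $|\nu_g|\le\nu$. Then $|\nu_g^{*n}|\le\nu^{*n}$, and Plancherel's formula gives
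\begin{equation}\label{coset}
\sup_{g\in G}\int_\fz|k(g\exp Y)|^{2n}dY<\infty .
\end{equation}
We now prove by induction on $j$ that $k\in L^{q_j}(Z_j)$ for some finite $q_j$. Assume this for some $j<s$. Below, $c$ denotes various positive constants.

\emph{Step 2: decay along lines of $Z_j$.} Let $Y'\in\fz_j$ be a unit vector and $0<\eps<1$. Consider $1$-separated numbers $t_i$ with $|k(\exp t_iY')|>\eps$. The sets
\[
\{\exp(t_iY')\exp X:\ X\in\fz_j,\ |X|\le c\eps\}
\]
are disjoint if $c$ is small, and $|k|>\eps/2$ on them by \eqref{lip}. So there are $O(\eps^{-q_j-\dim\fz_j})$ such numbers. Taking for $\eps$ a small negative power of $T$, we obtain, uniformly in $Y'$,
\begin{equation}\label{lines}
\frac1T\int_{-2T}^{2T}|k(\exp tY')|\,dt\lesssim T^{-c},\qquad T\ge1 .
\end{equation}

\emph{Step 3: decay on $Z_{j+1}$ modulo the center.} Let $g=\exp Y\in Z_{j+1}$, and suppose that $R=\|\mathrm{Ad}_g-\mathrm{Id}\|\ge1$. There are unit vectors $X\in\fg$ and $Y'\in\fz_j$ with $\mathrm{Ad}_gX=X+RY'$. Put $T=R^{1/(2s)}$. For $|t|\le T$, the Baker--Campbell--Hausdorff formula gives
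\[
g\exp(tX/R)g^{-1}=\exp(tY'+tX/R)=\exp(X')\exp(tY'),\qquad|X'|\lesssim T^s/R=R^{-1/2}.
\]
By \eqref{lip}, $k(g)=k(\exp(tY')g)+O(R^{-1/2})$. We average in $t$, expand the square of the resulting norm, and use \eqref{lines}:
\[
|k(g)|\le\Big\|\frac1{2T}\int_{-T}^T\pi(\exp(-tY'))v\,dt\Big\|+O(R^{-1/2})\lesssim R^{-c}.
\]
Since $\mathrm{ad}\,Y=\log\mathrm{Ad}_g$ is a fixed polynomial in $\mathrm{Ad}_g-\mathrm{Id}$, we have $\mathrm{dist}(Y,\fz)\lesssim(1+R)^s$. Hence
\[
|k(\exp Y)|\lesssim(1+\mathrm{dist}(Y,\fz))^{-c},\qquad Y\in\fz_{j+1}.
\]
Together with \eqref{coset}, this shows that $k\in L^{q_{j+1}}(Z_{j+1})$ for $q_{j+1}$ large.

At the end of the induction, $k\in L^{q_s}(G)$. Young's inequality gives $(R_p)$ with $p'=2q_s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:general}]
By \eqref{defk}, the heat kernel at time one is a constant multiple of $\int_0^\infty e^{-t^2}t^{Q-1}k\circ\delta_t\,dt$. It is a Schwartz function, and $\delta_t$ acts on $\fz=\fg_s$ as multiplication by $t^s$. So the image of $e^{-t^2}t^{Q-1}dt\,d\nu(\zeta)$ under $(t,\zeta)\mapsto t^s\zeta$ has a Schwartz density. Keeping only $t\le1$, we deduce that
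\begin{equation}\label{slab}
\nu\{\zeta:|\zeta(Y)|\le\eps|Y|\}\lesssim\eps,\qquad Y\in\fz\setminus\{0\},\quad\eps>0 .
\end{equation}

Let $U$ be the compact group in the statement, with normalized Haar measure $d\kappa$. The functions $\kappa\mapsto\zeta(\kappa Y)$ span a finite-dimensional space of real-analytic functions on $U$. They have mean zero, because there is no fixed vector. As $U$ is connected, a nonzero element $f$ of this space has a nonzero derivative of positive order at every point. By compactness, the order is bounded and the derivative is $\gtrsim\|f\|_{L^\infty}$ in modulus. The estimate for phases of finite type \cite[Chapter VIII, Proposition 5]{St} gives, for some $0<c<1$,
\[
\Big|\int_Ue^{if}d\kappa\Big|\lesssim(1+\|f\|_{L^\infty})^{-c}.
\]
The function $k$ is invariant under $U$. Using \eqref{slab}, we obtain
\[
|k(\exp Y)|=\Big|\int\!\!\int_Ue^{i\zeta(\kappa Y)}d\kappa\,d\nu(\zeta)\Big|\lesssim\int(1+|\zeta(Y)|)^{-c}d\nu(\zeta)\lesssim|Y|^{-c},\qquad Y\in\fz .
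\]
So Theorem~\ref{t:general} applies.

On a free Carnot group of rank $d\ge2$, the center is $\fg_s$ and we take $U=SO(d)$. If $d$ is even and $s$ is odd, the element $-\mathrm{Id}\in U$ acts on $\fg_s$ as $-1$. If $s=3$, then $\fg_3$ is a quotient of $(\R^d)^{\otimes3}$. The only nonzero invariant tensors in this space are the multiples of the determinant when $d=3$, and they vanish in $\fg_3$ by the Jacobi identity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBG} H. Bahouri, D. Barilari and I. Gallagher, Strichartz estimates and Fourier restriction theorems on the Heisenberg group, \emph{J. Fourier Anal. Appl.} 27 (2021).

\bibitem{BBGL} H. Bahouri, D. Barilari, I. Gallagher and M. L\'eautaud, Spectral summability for the quartic oscillator with applications to the Engel group, arXiv:2206.10396.

\bibitem{BF} H. Bahouri and V. Fischer, Some geometric and spectral aspects of restriction problems, arXiv:2507.00204.

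\bibitem{BS} J.-G. Bak and A. Seeger, Extensions of the Stein--Tomas theorem, \emph{Math. Res. Lett.} 18 (2011).

\bibitem{Be} L. Benedetto, Quantum-classical correspondence and obstruction to dispersion on the Engel group, arXiv:2408.16407.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces}, Springer, 1976.

\bibitem{CC1} V. Casarino and P. Ciatti, A restriction theorem for M\'etivier groups, \emph{Adv. Math.} 245 (2013).

\bibitem{CC2} V. Casarino and P. Ciatti, Restriction estimates for the free two step nilpotent group on three generators, arXiv:1704.07876.

\bibitem{HY} Z. Han and Z. Yang, A sharp spectral multiplier theorem on the Engel group, arXiv:2610.08976.

\bibitem{HL} B. Helffer and M. L\'eautaud, On critical points of eigenvalues of the Montgomery family of quartic oscillators, arXiv:2209.13923.

\bibitem{HM} R. Howe and C. Moore, Asymptotic properties of unitary representations, \emph{J. Funct. Anal.} 32 (1979).

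\bibitem{Hu} A. Hulanicki, A functional calculus for Rockland operators on nilpotent Lie groups, \emph{Studia Math.} 78 (1984).

\bibitem{IM} I. Ikromov and D. M\"uller, \emph{Fourier restriction for hypersurfaces in three dimensions and Newton polyhedra}, Princeton University Press, 2016.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998).

\bibitem{LW} H. Liu and Y. Wang, A restriction theorem for the H-type groups, \emph{Proc. Amer. Math. Soc.} 139 (2011).

\bibitem{Mu} D. M\"uller, A restriction theorem for the Heisenberg group, \emph{Ann. of Math.} 131 (1990).

\bibitem{Ni} L. Niedorf, Restriction type estimates on general two-step stratified Lie groups, arXiv:2304.12960.

\bibitem{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{Str} R. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, \emph{Duke Math. J.} 44 (1977).

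\bibitem{To} P. Tomas, A restriction theorem for the Fourier transform, \emph{Bull. Amer. Math. Soc.} 81 (1975).

\end{thebibliography}

\end{document}
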